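\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Hot}{\mathbf{Hot}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{restateA}{Theorem \ref{thm:reflect}}
\newtheorem*{restateB}{Theorem \ref{thm:unbounded}}
\newtheorem*{restateC}{Theorem \ref{thm:pointed}}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Finitary permutations and the homotopy category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Arlin and Christensen about unpointed
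spaces: isomorphisms in the homotopy category cannot be detected by a set of
objects, and a sequence whose length has uncountable cofinality need not have a
weak colimit that is privileged for the spheres. Both proofs use permutations of
finite support. The first consists of conjugating by two transpositions. The
second comes down to the fact that an injection moving finitely many points is a
bijection. A linear version of the second argument proves the conjecture of Arlin
and Christensen that the spheres are also unbounded among pointed, connected spaces.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Hot$ for the category of CW-complexes and free homotopy classes of maps,
and $\Hot_{*,c}$ for the category of pointed, connected CW-complexes and pointed
homotopy classes. By Whitehead's theorem, maps out of spheres detect the
isomorphisms of $\Hot_{*,c}$. In $\Hot$, even maps out of all finite complexes
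fail to do so~\cite[Proposition~4.1]{MMS}; see also~\cite{CR}.

Heller~\cite[Cor.~2.3]{heller} asserted that every set of spaces fails in the same
way. He deduced this from his abstract form of Brown's representability
theorem~\cite{brown}, together with the claim that all sets of spaces are
``bounded''~\cite[Prop.~1.2]{heller}. The two main theorems of Arlin and
Christensen~\cite{AC} are that Heller's conclusion is true and that his
boundedness claim is false. We give simpler proofs of both.
\medskip

The statements use the following terminology, taken from~\cite{heller,AC}.

\begin{definition}
Let $\GG$ be a set of objects in a category $\CC$.
\begin{enumerate}
\item The set $\GG$ \emph{jointly reflects isomorphisms} if the only morphisms sent
to bijections by all of the functors $\CC(S,-)$, $S\in\GG$, are the isomorphisms.
\item A cocone on a diagram $D$ is a \emph{weak colimit} if it admits at least one
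morphism to each cocone on $D$.
\item A cocone $W$ on $D$ is \emph{$\GG$-privileged} if its legs induce bijections
$\colim_\alpha \CC(S,D(\alpha))\to\CC(S,W)$ for all $S\in\GG$.
\item The set $\GG$ is \emph{$\kappa$-bounded}, for an ordinal $\kappa$, if
$\GG$-privileged weak colimits exist for all diagrams $\kappa\to\CC$. It is
\emph{bounded} if this is so for all large enough regular cardinals $\kappa$.
\end{enumerate}
\end{definition}

We identify an ordinal with the set of smaller ordinals, and write $R_\alpha$ for
the wedge of circles indexed by $\alpha$. Here is the first result, which
is~\cite[Theorem~2.1]{AC}.

\begin{restateA}
No set of objects of $\Hot$ jointly reflects isomorphisms.
\end{restateA}

The idea of using classifying spaces of infinite symmetric groups is due to
Matumoto, Minami and Sugawara~\cite{MMS}. Arlin and Christensen extend it to the
permutations of bounded support of a large regular cardinal. They define a shift
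endomorphism of that group, and use ordinal arithmetic to build, for each small
subgroup, a permutation that induces the shift on it by conjugation. (They also
mention a less explicit proof by HNN-extensions, due to their referee.) We keep
the supports finite and use the inclusion of the stabilizer of a point. There is
then no endomorphism to construct, and transpositions do all of the work.

The second result contains~\cite[Theorem~3.1]{AC}.

\begin{restateB}
Let $\kappa$ be an ordinal of uncountable cofinality, and let $W$ be any weak
colimit in $\Hot$ of the chain of inclusions $(R_\alpha)_{\alpha<\kappa}$. Then
some morphism $S^1\to W$ factors through none of the legs $R_\alpha\to W$. In
particular, no set containing $S^1$, such as the set of spheres, is
$\kappa$-bounded.
\end{restateB}

The diagram comes from~\cite{AC}, as does the strategy of testing $W$ against one
well-chosen cocone. There the cocone is the fundamental groupoid of a graph of
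free groups, and most of the paper is spent analyzing its words by means of
Higgins' normal form theorem. Our cocone is the classifying space of a group
$V\rtimes\Sigma$, where $\Sigma$ permutes a basis of a free abelian group $V$.
The analysis of words is replaced by the remark that $V$ is normal and abelian.
As in~\cite{AC}, the contradiction finally comes from playing finiteness against
uncountable cofinality, a device familiar from the classical examples of empty
inverse limits~\cite{henkin,HS}.
\medskip

These two theorems are proved in Sections~\ref{se:reflect}
and~\ref{se:unbounded}. Section~\ref{se:pointed}, which is not needed for either,
adapts the second proof to the pointed setting. The result confirms a conjecture
made in the introduction to~\cite{AC}, of which we know no earlier proof.

\begin{restateC}
If $\kappa$ is an ordinal of uncountable cofinality, then $\{S^n\mid n\geq 1\}$ is
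not $\kappa$-bounded in $\Hot_{*,c}$.
\end{restateC}

\section{No set of spaces jointly reflects isomorphisms}\label{se:reflect}

For a set $\Omega$, let $\Sigma(\Omega)$ be the group of \emph{finitary}
permutations of $\Omega$, those that move only finitely many points. We write
$(p\;q)$ for the transposition of $p$ and $q$, understood to be the identity when
$p=q$.

We use the standard fact that, for a connected CW-complex $X$ and a group $H$,
passing to fundamental groups gives a natural bijection
\begin{equation}\label{eq:BH}
  \Hot(X,BH)\cong \Hom(\pi_1X,H)/\text{conjugation in $H$}.
\end{equation}
(See~\cite[Propositions~1B.9 and~4A.2]{hatcher}.)

\begin{thm}\label{thm:reflect}
No set of objects of $\Hot$ jointly reflects isomorphisms.
\end{thm}

\begin{proof}
Given a set $\GG$ of spaces, choose an infinite set $\Omega$ of cardinality greater
than that of every fundamental group of every member of $\GG$. Let
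$\Sigma=\Sigma(\Omega)$, and let $K$ be the stabilizer of a point $p\in\Omega$.
Since $K\neq\Sigma$, the map $BK\to B\Sigma$ is not a homotopy equivalence. We show
that $\Hot(S,BK)\to\Hot(S,B\Sigma)$ is bijective for $S\in\GG$. Working one
component at a time, we may assume that $S$ is connected, with fundamental group
$G$, and apply~\eqref{eq:BH}.

For surjectivity, let $\varphi:G\to\Sigma$ be a homomorphism. Each element of
$\varphi(G)$ moves finitely many points and $|G|<|\Omega|$, so $\varphi(G)$ fixes
some point $q$. Then $(p\;q)$ conjugates $\varphi(G)$ into $K$.

For injectivity, let $\varphi,\psi:G\to K$ satisfy $\psi=\sigma\varphi\sigma^{-1}$
with $\sigma\in\Sigma$. Then $\psi(G)$ fixes both $p$ and $\sigma(p)$, so its
elements commute with $\tau=(p\;\,\sigma(p))$. Thus $\tau\sigma$ also conjugates
$\varphi$ to $\psi$, and $\tau\sigma$ lies in $K$.
\end{proof}

\begin{remark}
As in~\cite{AC}, the spaces in the counterexample are connected, so the theorem
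holds for the full subcategory of connected spaces too. If the groups $G$ are
finitely generated, the proof works with $\Omega=\omega$ and $p=0$. In that case
$K$ is the image of the shift, and we recover the failure of finite complexes
found in~\cite{MMS}.
\end{remark}

\section{A sequence with no privileged weak colimit}\label{se:unbounded}

In this section, we show that Heller's boundedness condition already fails for
the circle.

\begin{thm}\label{thm:unbounded}
Let $\kappa$ be an ordinal of uncountable cofinality, and let $W$ be any weak
colimit in $\Hot$ of the chain of inclusions $(R_\alpha)_{\alpha<\kappa}$. Then
some morphism $S^1\to W$ factors through none of the legs $R_\alpha\to W$. In
particular, no set containing $S^1$, such as the set of spheres, is
$\kappa$-bounded.
\end{thm}

Every loop in $R_\kappa$ lies in some $R_\alpha$ with $\alpha<\kappa$, so the
homotopy colimit $R_\kappa$ of this chain is not a weak colimit. We also
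recover~\cite[Corollary~3.2]{AC}, by the same division into cases.

\begin{cor}
If $\GG$ contains $S^1$ and the discrete space $T=\{0,1,2,\ldots\}$, then there is
no limit ordinal $\kappa$ for which $\GG$ is $\kappa$-bounded in $\Hot$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:unbounded}, we may assume that $\kappa$ has a cofinal sequence
$\alpha_0<\alpha_1<\cdots$. The finite sets $D(\alpha)=\{n\mid\alpha_n\leq\alpha\}$
form a chain with union $T$, and the legs of a $\GG$-privileged cocone $W$ would
assemble to a morphism $t:T\to W$. Constant maps with different values are distinct
in $\colim_\alpha\Hot(T,D(\alpha))$, so $t$ is injective on components. But then
$t$ factors through no $D(\alpha)$, a contradiction.
\end{proof}

From now on $\kappa$ has uncountable cofinality. This hypothesis enters through
the following observation.

\begin{lemma}\label{lem:finite}
If $I\subseteq\kappa$ and $I\cap\alpha$ is finite for all $\alpha<\kappa$, then $I$
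is finite.
\end{lemma}

\begin{proof}
A countably infinite subset of $I$ would be contained in some $\alpha<\kappa$.
\end{proof}

Write $F_\alpha=\pi_1R_\alpha$, the free group on generators $x_i$ for $i<\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
We first construct a cocone. Let $\Omega=\kappa\setminus\{0\}$, let $V$ be the free
abelian group with basis $\{e_j\mid j\in\Omega\}$, and let
$H=V\rtimes\Sigma(\Omega)$. Thus conjugation by $v\sigma\in H$ sends $e_j$ to
$e_{\sigma(j)}$. For $\alpha<\kappa$, define an injection $f_\alpha:\alpha\to\Omega$
and a homomorphism $\varphi_\alpha:F_\alpha\to H$ by
\[
  f_\alpha(i)=
  \begin{cases}
    \alpha, & i=0,\\
    i,      & i\neq 0,
  \end{cases}
  \qquad\qquad
  \varphi_\alpha(x_i)=e_{f_\alpha(i)}.
\]
For $0<\alpha<\beta<\kappa$, the transposition $(\alpha\;\beta)$ conjugates
$\varphi_\alpha$ to $\varphi_\beta|_{F_\alpha}$, and $F_0$ is trivial. So
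by~\eqref{eq:BH} the $\varphi_\alpha$ define a cocone $R_\alpha\to BH$ in $\Hot$.
It factors through $W$.

Suppose that every morphism $S^1\to W$ factors through a leg. All of the legs land
in one component, so considering constant loops shows that $W$ is connected. Choose
homomorphisms $\lambda_\alpha:F_\alpha\to\pi_1W$ induced by the legs, and
$\rho:\pi_1W\to H$ induced by the factorization. Since $\rho\lambda_\alpha$ is
conjugate to $\varphi_\alpha$, there is a $\sigma_\alpha\in\Sigma(\Omega)$ with
\begin{equation}\label{eq:sigma}
  \rho\lambda_\alpha(x_i)=e_{\sigma_\alpha f_\alpha(i)}\qquad\text{for all }i<\alpha.
\end{equation}
By our supposition, each element of $\pi_1W$ is conjugate into the image of some
$\lambda_\alpha$. As $V$ is normal in $H$, it follows that $\rho$ takes values in
$V$. For $\alpha<\beta$, the homomorphisms $\lambda_\alpha$ and
$\lambda_\beta|_{F_\alpha}$ are conjugate in $\pi_1W$. As $V$ is abelian, it follows
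that $\rho\lambda_\alpha$ and $\rho\lambda_\beta|_{F_\alpha}$ are \emph{equal}.

By~\eqref{eq:sigma}, the injections $\sigma_\alpha f_\alpha$ are therefore the
restrictions of a single injection $f:\kappa\to\kappa$, whose image omits $0$. Let
$I$ be the set of points moved by $f$; it contains $0$. Each
$\sigma_\alpha f_\alpha$ moves only finitely many points, so $I$ is finite by
Lemma~\ref{lem:finite}. Since $f$ is injective, $f(i)\neq i$ implies
$f(f(i))\neq f(i)$. Hence $f$ injects the finite set $I$ into its proper subset
$I\setminus\{0\}$, which is impossible.
\end{proof}

\section{The spheres are not bounded among pointed, connected spaces}\label{se:pointed}

The cocone of Section~\ref{se:unbounded} depends on conjugation, and so does not
commute up to pointed homotopy. In this section, we let coboundaries play the role
of conjugations, and skew-symmetric matrices that of permutations.

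We need the classification theorem for cohomology with local
coefficients~\cite{gitler,hirashima}, in the following form. For a group $F$ and an
$F$-module $M$, the space $L=EF\times_F K(M,2)$ admits a bijection
\begin{equation}\label{eq:L}
  \Hot_{*,c}(X,L)\cong
  \{(\theta,c)\mid \theta\in\Hom(\pi_1X,F),\ c\in H^2(X;\theta^*M)\},
\end{equation}
natural in $X$. The theorem is usually stated for vertical homotopy classes of lifts
of a fixed map $X\to BF$ to $L$. The form above follows because the components of
the space of pointed maps $X\to BF$ are weakly contractible and indexed by the
homomorphisms $\theta$, and because $H^2(X,*;\theta^*M)=H^2(X;\theta^*M)$.

\begin{thm}\label{thm:pointed}
If $\kappa$ is an ordinal of uncountable cofinality, then $\{S^n\mid n\geq 1\}$ is
not $\kappa$-bounded in $\Hot_{*,c}$.
\end{thm}

\begin{proof}
Put $X_\alpha=S^1\times R_\alpha$ for $\alpha\leq\kappa$, and consider the chain
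$(X_\alpha)_{\alpha<\kappa}$. By compactness, the cocone $X_\kappa$ is privileged for
the spheres. If $W$ were a privileged weak colimit, there would be a morphism of
cocones $W\to X_\kappa$. It would be bijective on homotopy groups, and hence an
isomorphism. So it is enough to show that $X_\kappa$ is not a weak colimit.

Let $A$ be the free abelian group with basis $\{e_j\mid j<\kappa\}$. Let $U$ be the
additive group of skew-symmetric integer matrices $u=(u_{ij})_{i,j<\kappa}$ that have
finitely many nonzero entries and all row sums zero. Write
$u_i=\sum_j u_{ij}e_j\in A$ for the $i$th row of $u$. The free group $F=F_\kappa$
acts on $M=U\oplus A$ by
\[
  x_i\cdot(u,v)=(u,v+u_i).
\]
Regard $M$ as a local system on $X_\alpha$ through the projection
$\theta_\alpha:\Z\times F_\alpha\to F_\alpha\subseteq F$. The cellular cochain complex
of $X_\alpha$ is the tensor product of the integral cochain complex of $S^1$, whose
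differential is zero, with the complex $M\to\prod_{i<\alpha}M$ sending $m$ to
$(x_im-m)_{i<\alpha}$. Viewing $A$ as a subgroup of $M$, we find that
\begin{equation}\label{eq:H2}
  H^2(X_\alpha;M)=\Bigl(\,\prod_{i<\alpha}M\Bigr)\Big/\{(u_i)_{i<\alpha}\mid u\in U\},
\end{equation}
compatibly with restriction.

For $0<\alpha<\kappa$, let $c_\alpha\in H^2(X_\alpha;M)$ be the class of
$(e_\alpha,0,0,\ldots)$, and let $c_0$ be the only element of $H^2(X_0;M)$. Given
$0<\alpha<\beta<\kappa$, let $u\in U$ be the matrix whose nonzero entries are
\[
  u_{0\alpha}=u_{\alpha\beta}=u_{\beta0}=1,\qquad
  u_{\alpha0}=u_{\beta\alpha}=u_{0\beta}=-1.
\]
Then $(u_i)_{i<\alpha}=(e_\alpha-e_\beta,0,0,\ldots)$, so $c_\beta$ restricts to
$c_\alpha$. By~\eqref{eq:L}, the pairs $(\theta_\alpha,c_\alpha)$ form a cocone
$X_\alpha\to L$.

Suppose that this cocone factors through $X_\kappa$ by a pair $(\theta,c)$. Then
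$\theta=\theta_\kappa$, and $c$ is represented by a family $(a_i)_{i<\kappa}$ in $M$.
By~\eqref{eq:H2}, for each $0<\alpha<\kappa$ there is a $u\in U$ with
\[
  a_0=e_\alpha+u_0,\qquad a_i=u_i\quad\text{for }0<i<\alpha.
\]
So the $a_i$ lie in $A$, and they are the rows of a matrix $a$ in which row $0$ has
sum $1$ and every other row has sum $0$. Taking $\alpha>i,j$ gives
$a_{ij}=u_{ij}=-u_{ji}=-a_{ji}$, so $a$ is skew-symmetric. Only finitely many rows
with index below any given $\alpha$ are nonzero, so by Lemma~\ref{lem:finite} the
matrix $a$ has finitely many nonzero rows, and hence finitely many nonzero entries.
Their total is $1$ when computed by rows and $0$ by skew-symmetry, a contradiction.
\end{proof}

\begin{remark}
In fact, no set $\GG$ that jointly reflects isomorphisms in $\Hot_{*,c}$ is bounded.
Let $\kappa$ be any uncountable regular cardinal exceeding the number of cells of each
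$S\in\GG$. Every map or homotopy from such an $S$ to $X_\kappa$ lands in some
$X_\alpha$ with $\alpha<\kappa$, so $X_\kappa$ is $\GG$-privileged and the proof above
applies. Thus the stated hypotheses of Heller's representability theorem are not
satisfied by $\Hot_{*,c}$. As Arlin and Christensen point out, his proof still
works there, since boundedness at $\aleph_0$ is enough for it.
\end{remark}

\end{document}
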